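\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\title{A product formula for $\DR_g(a,-a)\lambda_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $a^{-2g}\DR_g(a,-a)\lambda_g$ is the square of a product of
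$g$ explicit divisor classes. Expanding the product gives the formula
conjectured by Buryak, Hern\'andez Iglesias, and Shadrin. This yields a
short proof, free of localization, of their formula, of its properties,
and of its equivalence to the one point relation of Buryak, Gu\'er\'e,
and Rossi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{BGR} Buryak, Gu\'er\'e, and Rossi proposed a family of
tautological relations that implies the equivalence of the double
ramification and the Dubrovin--Zhang hierarchies. One of them computes
the push-forward of $\DR_g(a,-a)\lambda_g$ to $\oM_{g,1}$.
In~\cite{BHS} Buryak, Hern\'andez Iglesias, and Shadrin lifted it to a
conjecture on $\oM_{g,2}$, which identifies
$a^{-2g}\DR_g(a,-a)\lambda_g$ with an alternating sum $\sfB^g$ of chains
of curves (bamboos) decorated by psi classes. Their main results are
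that the two formulas are equivalent and that $\sfB^g$ satisfies six
identities known for the double ramification side. The proofs run four
inductions on top of the Liu--Pandharipande relations~\cite{LP}, which
come from virtual localization, and the equivalence also needs the psi
class formulas of~\cite{BSSZ}.

The conjecture was then proved in the Gorenstein quotient by
Gubarevich~\cite{Gub}, and in full by Buryak and Shadrin~\cite{BS}. It
also follows from the master relation of Blot, Sauvaget, and
Shadrin~\cite{BSS}, combined with the reduction of Blot, Lewa\'nski, and
Shadrin~\cite{BLS}. Both complete proofs apply virtual localization to
spaces of relative stable maps, and both give further relations that we
do not consider here.

In this paper we obtain the conjecture and both theorems of~\cite{BHS}
from the identity
\[
  \DR_g(1,-1)\lambda_g
  =\prod_{i=1}^g\Big(\psi_2-\sum_{h=i}^{g-1}\Delta_h\Big)^2 ,
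\]
where the $\Delta_h$ are the boundary divisors separating the two marked
points. To our knowledge it is new. Its left-hand side is the top Chern
class of a vector bundle of rank $2g$. In the
Grothendieck--Riemann--Roch formula for this bundle the Todd class
cancels, and one reads off the $2g$ factors on the right as Chern roots.
A telescoping sum then turns the product into $\sfB^g$. We use no torus
action and none of the relations of~\cite{LP,BSSZ,BHS,BS,BSS}. All we
need to know about the double ramification cycle is its Abel--Jacobi
description in compact type. This description underlies Hain's
formula~\cite{Hain}, which is already an input in~\cite{BHS}.

Several ingredients are borrowed. Our bundle is a sum of two Picard
bundles, in the classical sense of~\cite{Mat}. The description of double
ramification cycles by Chern classes of derived push-forwards is due to
Dudin~\cite{Dud}, Holmes--Kass--Pagani~\cite{HKP}, and
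Pagani--Ricolfi--van~Zelm~\cite{PRZ}. The last paper treats
$\DR_g(1,-1)$ explicitly and gives the (long) formula for the Chern
character of a single push-forward. What we add is a second bundle,
which accounts for $\lambda_g$ and cancels most of that formula, in the
way $\bE$ and $\bE^\vee$ cancel in Mumford's relation~\cite{Mum}. The
last step of Section~\ref{sec:bamboos} is the usual recursion for a
Birkhoff factorization.

\subsection*{Organization of the paper}
Section~\ref{sec:statements} contains the statements. The formula is
proved in Sections~\ref{sec:bundles}--\ref{sec:bamboos}, and the two
theorems of~\cite{BHS} are deduced from it in
Sections~\ref{sec:properties} and~\ref{sec:equivalence}.

\section{The formula and its properties}\label{sec:statements}

\subsection{Notation}
We work over $\mathbb{C}$, in Chow rings with rational coefficients, so
all identities hold in cohomology as well. Throughout, $g\ge1$, $\bE$ is
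the Hodge bundle, and $\lambda_g=c_g(\bE)$. For $1\le h\le g-1$ let
\[
  \iota_h\colon\oM_{h,2}\times\oM_{g-h,2}\to\oM_{g,2}
\]
attach point $2$ of the first curve to point $1$ of the second one, and
let $\Delta_h$ be the class of its image. As in~\cite{BHS}, we write
$c\diamond c'\coloneqq\iota_{h*}(c\otimes c')$. This product is
associative. We keep the same symbol when the second curve has a third
marked point, or when point $1$ of the first curve is absent. The map
$\pi\colon\oM_{g,3}\to\oM_{g,2}$ forgets point $3$, and
$\pi_i\colon\oM_{g,2}\to\oM_{g,1}$ forgets point $i$.

\subsection{The formula}
Define divisor classes on $\oM_{g,2}$ by
\[
  x_i\coloneqq\psi_2-\sum_{h=i}^{g-1}\Delta_h,\qquad i=1,\dots,g,
\]
so that $x_g=\psi_2$ and $x_{i+1}-x_i=\Delta_i$. We use the same letters
in every genus. The class of~\cite{BHS} is
\begin{equation}\label{eq:B}
  \sfB^g\coloneqq\sum_{k=1}^g(-1)^{k-1}
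  \sum_{\substack{g_1+\dots+g_k=g\\ d_1+\dots+d_k+k-1=2g}}
  \psi_2^{d_1}|_{\oM_{g_1,2}}\diamond\dots\diamond
  \psi_2^{d_k}|_{\oM_{g_k,2}},
\end{equation}
where $g_j\ge1$ and $d_j\ge0$ are subject to
\begin{equation}\label{eq:ineq}
  d_1+\dots+d_\ell+\ell-1\le2(g_1+\dots+g_\ell)-1,
  \qquad 1\le\ell\le k-1.
\end{equation}

\begin{theorem}\label{thm:main}
For every integer $a\ne0$,
\[
  a^{-2g}\DR_g(a,-a)\lambda_g=(x_1\cdots x_g)^2=\sfB^g .
\]
\end{theorem}

The equality of the outer terms is~\cite[Conjecture~2.1]{BHS}.

\begin{remark}
For $g=2$ the second equality can be checked by hand. As
$\dim\oM_{1,2}=2$, both $\psi_2^2(\psi_2-\Delta_1)^2$ and
$\sfB^2=\psi_2^4-1\diamond\psi_2^3-\psi_2\diamond\psi_2^2$ reduce to
$\psi_2^4-\psi_2\diamond\psi_2^2$.
\end{remark}

\subsection{Relation to the formula for the push-forward}
The one point class of~\cite{BGR} is
\[
  B^g_{2g-1}\coloneqq\sum_{k=1}^g(-1)^{k-1}
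  \sum_{\substack{g_1+\dots+g_k=g\\ a_1+\dots+a_k+k-1=2g-1}}
  \psi^{a_1}|_{\oM_{g_1,1}}\diamond\psi_2^{a_2}|_{\oM_{g_2,2}}
  \diamond\dots\diamond\psi_2^{a_k}|_{\oM_{g_k,2}},
\]
where $g_j\ge1$, $a_j\ge0$, and
$a_1+\dots+a_\ell+\ell-1\le2(g_1+\dots+g_\ell)-2$ for $1\le\ell\le k-1$.
The next statement contains~\cite[Theorem~2.4]{BHS}.

\begin{theorem}\label{thm:equivalence}
The formulas $a^{-2g}\pi_{2*}(\DR_g(a,-a)\lambda_g)=B^g_{2g-1}$ and
$a^{-2g}\DR_g(a,-a)\lambda_g=\sfB^g$ both hold for all $g\ge 1$ and
$a\ne0$. In particular, they are equivalent.
\end{theorem}

\subsection{Properties}
Let $\gl_1\colon\oM_{g-1,4}\to\oM_{g,2}$ and
$\gl_2\colon\oM_{g-h,3}\times\oM_{h,1}\to\oM_{g,2}$, $1\le h\le g$, be
the gluing maps onto the boundary divisors that do not separate the
marked points.

\begin{theorem}\label{thm:properties}
The class $\sfB^g$ is invariant under the exchange of the two marked
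points, and
\begin{align}
  &\gl_1^*\sfB^g=0,\qquad \gl_2^*\sfB^g=0;\label{eq:vanish}\\
  &\iota_h^*\sfB^g=\sfB^h\otimes\sfB^{g-h},\qquad 1\le h\le g-1;
    \label{eq:split}\\
  &\psi_1\cdot\pi^*\sfB^g=\sfB^g\diamond1|_{\oM_{0,3}}
    +\sum_{h=1}^{g-1}\sfB^h\diamond\pi^*\sfB^{g-h};\label{eq:pullback}\\
  &\psi_1\cdot\sfB^g=\sum_{h=1}^{g-1}\frac{g-h}{g}\,
    \sfB^h\diamond\sfB^{g-h}.\label{eq:psi}
\end{align}
\end{theorem}

Pushing~\eqref{eq:vanish} and~\eqref{eq:split} forward gives the
products of $\sfB^g$ with all boundary divisors, so this theorem
contains~\cite[Theorem~2.5]{BHS}.

\section{Proofs}\label{sec:proofs}

\subsection{Standard facts}\label{sec:facts}
Let $J\to\Mct_{g,2}$ be the universal Jacobian of line bundles of
multidegree zero on curves of compact type. Let $[0]$ be the class of
its zero section and $\alpha$ the section that extends
$(C,p_1,p_2)\mapsto\cO_C(p_2-p_1)$ from the locus of smooth curves. Then
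\begin{equation}\label{eq:AJ}
  \DR_g(a,-a)|_{\Mct_{g,2}}=(-a\alpha)^*[0]=a^{2g}\alpha^*[0];
\end{equation}
see~\cite{MW} for the first equality and~\cite{DM} for the second one.
We also recall that $\lambda_g^2=0$ and $\gl_1^*\lambda_g=0$. By the
latter and excision, the product of a class with $\lambda_g$ depends
only on the restriction of the class to compact type. Therefore
\[
  \sfD^g\coloneqq a^{-2g}\DR_g(a,-a)\lambda_g
\]
does not depend on $a$. Comparing $a=1$ with $a=-1$, we see that it is
symmetric in the two marked points.

Call a node of a stable curve $(C,p_1,p_2)$ a \emph{link} if its removal
separates $p_1$ from $p_2$. List the links as $q_1,\dots,q_{k-1}$,
starting from $p_1$, and put $q_0=p_1$, $q_k=p_2$. They cut $C$ into a
chain of stable two-pointed curves $(C_j,q_{j-1},q_j)$ without links.
Each $C_j$ has positive genus, so different links correspond to
different divisors $\Delta_h$. Hence $\iota_h^*\Delta_j$ is equal to
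$\Delta_j\otimes1$ for $j<h$, to $-\psi_2\otimes1-1\otimes\psi_1$ for
$j=h$, and to $1\otimes\Delta_{j-h}$ for $j>h$. In other words,
\begin{equation}\label{eq:x-restrict}
  \iota_h^*x_i=
  \begin{cases}
    x_i\otimes1+1\otimes(\psi_1+x_1),& i\le h,\\
    1\otimes x_{i-h},& i>h.
  \end{cases}
\end{equation}

We regard $\pi$ as the universal curve; see~\cite[Chapter~XVII]{ACG} for
what follows. We have $\pi^*\Delta_h=X_h+Y_h$, where $X_h$ is swept out
by the side of the link containing $p_1$, and $Y_h$ by the side
containing $p_2$. Let $X_0$ and $Y_g$ be the images of the sections
$p_1$ and $p_2$. Then $\psi_3=c_1(\omega_\pi(X_0+Y_g))$. Taking residues
shows that $\psi_3$ annihilates every class supported on $X_0$, on
$Y_g$, or on the locus of nodes of the fibers. Since $X_i\cap Y_h$ is
empty for $h>i$ and consists of nodes for $h=i$, we have
\begin{equation}\label{eq:XY}
  \psi_3X_iY_h=0,\qquad 1\le i\le h\le g-1.
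\end{equation}
Finally, the dilaton equation gives
\begin{equation}\label{eq:dilaton}
  \pi_*\psi_3=2g,\qquad \pi_*(\psi_3X_h)=2h\,\Delta_h,\qquad
  \pi_*(\psi_3Y_h)=2(g-h)\Delta_h .
\end{equation}

\subsection{Two vector bundles}\label{sec:bundles}
Let $\mathbb{L}_2$ be the cotangent line bundle at $p_2$ on $\oM_{g,2}$,
and put
\[
  \cL\coloneqq\pi^*\mathbb{L}_2\otimes\cO(Y_g-X_0-X_1-\dots-X_{g-1}).
\]
The bundle $p_2^*\cL$ is canonically trivial, and
$c_1(p_1^*\cL)=\psi_1+x_1$. If a fiber $C$ has a link $q$ corresponding
to $\Delta_h$, then $\cO(-X_h)$ restricts to $\cO(-q)$ on the side of
$p_2$. It restricts to $\cO(q)$ on the side of $p_1$, because $X_h+Y_h$
is a pull-back. Thus
\begin{equation}\label{eq:L-fiber}
  \cL|_{C_j}\cong\cO_{C_j}(q_j-q_{j-1}),\qquad j=1,\dots,k.
\end{equation}
In compact type $q_{j-1}$ and $q_j$ lie on the same irreducible
component, so there $\cL$ has multidegree zero and represents $\alpha$.

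\begin{lemma}\label{lem:sections}
On every fiber $C$, a nonzero section of $\cL|_C$ or of $\cL^{-1}|_C$
vanishes nowhere.
\end{lemma}

\begin{proof}
As the chain is connected, it is enough to prove this on each $C_j$, and
by the symmetry of~\eqref{eq:L-fiber} it is enough to consider $\cL$. A
nonzero section is a rational function $f$ on $C_j$ that vanishes at
$q_{j-1}$ and is regular except for at most a simple pole at $q_j$. It
is not constant, so the pole does occur. Hence $f$ maps the irreducible
component $R\ni q_j$ isomorphically onto $\mathbb{P}^1$, and is constant
on each connected component of $\overline{C_j\setminus R}$. Each of
these therefore meets $R$ in a single node. Since $C_j$ has no links, we
get $q_{j-1}\in R$. So $q_{j-1}$ is a simple zero and is the only zero
of $f$ on $R$, and the constant values are nonzero. This means that $f$
generates $\cO_{C_j}(q_j-q_{j-1})$ everywhere.
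\end{proof}

By the lemma, $H^0(C,\cL(-p_2))=0$ and
$H^1(C,\omega_C\otimes\cL(p_1))=H^0(C,\cL^{-1}(-p_1))^\vee=0$ on all
fibers. By Riemann--Roch,
\[
  U\coloneqq R^1\pi_*\big(\cL(-Y_g)\big)\qquad\text{and}\qquad
  W\coloneqq\pi_*\big(\omega_\pi\otimes\cL(X_0)\big)
\]
are then vector bundles of rank $g$ on the whole of $\oM_{g,2}$, and
their formation commutes with base change.

\begin{lemma}\label{lem:euler}
We have $\sfD^g=c_{2g}(U\oplus W)$. Moreover,
\begin{equation}\label{eq:annihilate}
  (\psi_1+x_1)\cdot\sfD^g=0,\qquad c_1(\cL)\cdot\pi^*\sfD^g=0.
\end{equation}
\end{lemma}

\begin{proof}
The connecting homomorphism of
$0\to\cL(-Y_g)\to\cL\to\cO_{Y_g}\to0$ is a section of $U$. Let $Z$ be
its zero scheme. A morphism to $\oM_{g,2}$ factors through $Z$ if and
only if, on the induced family of curves, the trivialization of $\cL$
along $p_2$ extends to a section of $\cL$. By Lemma~\ref{lem:sections},
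this happens if and only if $\cL$ is trivial on that family.

The conclusion of Lemma~\ref{lem:sections} holds for every line bundle
of multidegree zero, since a section that vanishes at a point vanishes
on every component through it. So the same construction applies over $J$
to the universal line bundle trivialized along $p_2$. It gives a bundle
of rank $g$ with a section whose zero scheme is the zero section of $J$.
This has codimension $g$, so the top Chern class of the bundle is $[0]$.
Pulling back by $\alpha$, we get $c_g(U)|_{\Mct_{g,2}}=\alpha^*[0]$, and
hence $\sfD^g=c_g(U)\lambda_g$.

The class $c_g(U)$ is the push-forward of a class on
$Z$~\cite[Section~14.1]{Ful}, and $\cL$ is trivial on $\pi^{-1}(Z)$.
The projection formula, applied to $p_1^*\cL$ and to $\cL$,
gives~\eqref{eq:annihilate}. Also
$W|_Z\cong\pi_*(\omega_\pi(X_0))|_Z=\bE|_Z$ by the residue theorem, so
$c_g(U)\lambda_g=c_g(U)c_g(W)$.
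\end{proof}

\subsection{Evaluation of the Chern character}\label{sec:GRR}

\begin{lemma}\label{lem:ch}
We have $\ch(U\oplus W)=2\sum_{i=1}^ge^{x_i}$.
\end{lemma}

\begin{proof}
Put $\cN\coloneqq\cL(-Y_g)$. In $K$-theory,
$U+W=R\pi_*\big(\cN\otimes\omega_\pi(X_0+Y_g)\big)-R\pi_*\cN$, so by
Grothendieck--Riemann--Roch
\[
  \ch(U\oplus W)=\pi_*\big(e^{c_1(\cN)}(e^{\psi_3}-1)\Td_\pi\big).
\]
The relative Todd class $\Td_\pi$ is $K/(e^K-1)$, with
$K=c_1(\omega_\pi)$, plus a class supported on the
nodes~\cite[Section~5]{Mum}. Since $\psi_3$ annihilates both this class
and $\psi_3-K=X_0+Y_g$, we have $(e^{\psi_3}-1)\Td_\pi=\psi_3$. Let
\[
  y_i\coloneqq\pi^*\psi_2-\sum_{h=i}^{g-1}X_h
  =\pi^*x_i+\sum_{h=i}^{g-1}Y_h,\qquad i=1,\dots,g .
\]
Then $c_1(\cN)=y_1-X_0$, and therefore
$\ch(U\oplus W)=\pi_*(\psi_3e^{y_1})$.

Consider the power series $\phi(t)\coloneqq(1-e^{-t})/t$.
By~\eqref{eq:XY}, for $1\le i\le g-1$,
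\[
  \psi_3(e^{y_{i+1}}-e^{y_i})=\psi_3X_i\,e^{y_{i+1}}\phi(X_i)
  =\psi_3X_i\,\pi^*\big(e^{x_{i+1}}\phi(\Delta_i)\big).
\]
By~\eqref{eq:dilaton}, this pushes forward to
$2i\,\Delta_ie^{x_{i+1}}\phi(\Delta_i)=2i(e^{x_{i+1}}-e^{x_i})$. Since
$y_g=\pi^*x_g$, we conclude that
\[
  \pi_*(\psi_3e^{y_1})
  =2g\,e^{x_g}-\sum_{i=1}^{g-1}2i(e^{x_{i+1}}-e^{x_i})
  =2\sum_{i=1}^ge^{x_i}.\qedhere
\]
\end{proof}

The Chern character determines the rational Chern classes, so
$c(U\oplus W)=\prod_i(1+x_i)^2$. Lemma~\ref{lem:euler} now gives the
first equality of Theorem~\ref{thm:main}:
\begin{equation}\label{eq:product}
  \sfD^g=(x_1\cdots x_g)^2 .
\end{equation}

\subsection{Expansion in bamboos}\label{sec:bamboos}
Here we prove that $\sfD^g=\sfB^g$. For any polynomial $F$ and
$1\le h\le g-1$ we have
\begin{equation}\label{eq:F}
  \iota_h^*\big(F(x_1,\dots,x_h)\,x_{h+1}^2\cdots x_g^2\big)
  =F(x_1,\dots,x_h)\otimes\sfD^{g-h}.
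\end{equation}
Indeed, by~\eqref{eq:x-restrict} and~\eqref{eq:product} the product
$x_{h+1}^2\cdots x_g^2$ restricts to $1\otimes\sfD^{g-h}$, and
by~\eqref{eq:annihilate} this annihilates the term
$1\otimes(\psi_1+x_1)$ in~\eqref{eq:x-restrict}.

Let $z$ be a formal variable, and put
$P_g\coloneqq\sum_{i=1}^gz^{2i-2}(z+x_i)\,x_{i+1}^2\cdots x_g^2$. In the
telescoping sum
\[
  z^{2g}-\sfD^g
  =\sum_{i=1}^g(z-x_i)\cdot z^{2i-2}(z+x_i)\,x_{i+1}^2\cdots x_g^2
\]
substitute $z-x_i=(z-\psi_2)+\sum_{h\ge i}\Delta_h$. The divisor
$\Delta_h$ occurs in the terms with $i\le h$, and by~\eqref{eq:F} its
total contribution is $P_h\diamond\sfD^{g-h}$. Thus
\begin{equation}\label{eq:division}
  z^{2g}=(z-\psi_2)P_g+\sfD^g+\sum_{h=1}^{g-1}P_h\diamond\sfD^{g-h}.
\end{equation}

It remains to eliminate the $P_h$, about which we only need to remember
that they are polynomials in $z$. Consider the algebra
$\prod_{g\ge1}A^*(\oM_{g,2})[z,z^{-1}]$ with the product $\diamond$,
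adjoin a unit $\one$, and let
\[
  P\coloneqq\sum_{g\ge1}P_g,\qquad
  S\coloneqq\sum_{g\ge1}\frac{z^{2g}}{z-\psi_2}\bigg|_{\oM_{g,2}},\qquad
  N\coloneqq\sum_{g\ge1}\frac{\sfD^g}{z-\psi_2},
\]
where $1/(z-\psi_2)=\sum_{d\ge0}z^{-1-d}\psi_2^d$. Since
$\psi_2\cdot(c\diamond c')=c\diamond(\psi_2c')$,
dividing~\eqref{eq:division} by $z-\psi_2$ gives
\[
  \one+S=(\one+P)\diamond(\one+N).
\]
The inverse of $\one+P$ is $\one+Q$ with $Q=-P+P\diamond P-\cdots$, a
finite sum in each genus. Hence $T\coloneqq S+Q\diamond S$ is equal to
$N-Q$. Now $N$ involves only negative powers of $z$, and $Q$ only
nonnegative ones. So the coefficient of $z^{-1}$ in $T$ is
$\sum_g\sfD^g$, and $Q=-T_+$, where the subscript $+$ discards the
negative powers of $z$. Therefore
\[
  T=S-T_+\diamond S
   =S-S_+\diamond S+(S_+\diamond S)_+\diamond S-\cdots .
\]
The $k$-th term on the right is the sum of the expressions
\[
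  (-1)^{k-1}z^{m_k}\,
  \psi_2^{d_1}|_{\oM_{g_1,2}}\diamond\dots\diamond
  \psi_2^{d_k}|_{\oM_{g_k,2}},\qquad
  m_\ell\coloneqq\sum_{j=1}^\ell(2g_j-1-d_j),
\]
over all $g_j\ge1$ and $d_j\ge0$ with $m_1,\dots,m_{k-1}\ge0$. These are
the inequalities~\eqref{eq:ineq}, and in genus $g$ the condition
$m_k=-1$ reads $d_1+\dots+d_k+k-1=2g$. So the coefficient of $z^{-1}$ in
$T$ is also $\sum_g\sfB^g$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{Proof of the properties}\label{sec:properties}
We deduce Theorem~\ref{thm:properties} from $\sfB^g=\sfD^g$. The
symmetry of $\sfD^g$ and the vanishing of $\gl_1^*\lambda_g$ were noted
in Section~\ref{sec:facts}. Equation~\eqref{eq:split} is~\eqref{eq:F}
for $F=(x_1\cdots x_h)^2$.

Over $\Mct_{g-h,3}\times\Mct_{h,1}$ the Jacobian is a product
$J'\times J''$, and the second component of $\alpha$ is zero
by~\eqref{eq:L-fiber}. The zero section of $J''$ has normal bundle
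$\bE^\vee$, so the restriction of $\alpha^*[0]$ is a multiple of
$1\otimes\lambda_h$. The class
$\gl_2^*\lambda_g=\lambda_{g-h}\otimes\lambda_h$ annihilates
$1\otimes\lambda_h$ and all classes supported outside compact type.
Hence $\gl_2^*\sfD^g=0$.

On $\oM_{g,3}$ we have $\psi_2=\pi^*\psi_2+Y_g$, so the second equation
in~\eqref{eq:annihilate} reads
$\psi_2\cdot\pi^*\sfB^g=\sum_{h=0}^{g-1}X_h\cdot\pi^*\sfB^g$. Exchanging
the points $1$ and $2$, we get
\begin{equation}\label{eq:mirror}
  \psi_1\cdot\pi^*\sfB^g=\sum_{h=1}^{g}Y_h\cdot\pi^*\sfB^g .
\end{equation}
The term with $h=g$ is $\sfB^g\diamond1|_{\oM_{0,3}}$, and
by~\eqref{eq:split} the other terms are
$\sfB^h\diamond\pi^*\sfB^{g-h}$. This is~\eqref{eq:pullback}.

For the last property we proceed as in~\cite{BHS}: multiply
\eqref{eq:mirror} by $\psi_3$ and apply $\pi_*$. Using
$\psi_3\psi_1=\psi_3\pi^*\psi_1$, $\psi_3Y_g=0$, and~\eqref{eq:dilaton},
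we find $2g\,\psi_1\sfB^g=\sum_{h=1}^{g-1}2(g-h)\Delta_h\sfB^g$.
By~\eqref{eq:split}, this is~\eqref{eq:psi}.\qed

\subsection{Equivalence of the two formulas}\label{sec:equivalence}
The second formula of Theorem~\ref{thm:equivalence} is part of
Theorem~\ref{thm:main}. For the first one, the symmetry of $\sfD^g$
gives $\pi_{2*}\sfD^g=\pi_{1*}\sfD^g=\pi_{1*}\sfB^g$, and the last class
is computed term by term, as in~\cite[Proposition~2.2]{BHS}. Namely,
$\pi_{1*}$ acts only on the first vertex of a bamboo in~\eqref{eq:B}. By
the string equation it sends $\psi_2^{d_1}|_{\oM_{g_1,2}}$ to
$\psi^{d_1-1}|_{\oM_{g_1,1}}$ if $d_1\ge1$, and to zero if $d_1=0$. The
substitution $(a_1,\dots,a_k)=(d_1-1,d_2,\dots,d_k)$ turns the remaining
range of summation into the one defining $B^g_{2g-1}$. Hence
$\pi_{2*}\sfD^g=B^g_{2g-1}$, which proves
Theorem~\ref{thm:equivalence}.\qed

\end{document}
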